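\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[Order-preserving isometries: a short proof]{Order-preserving isometries of
symmetrically $\Delta$-normed spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cE$ and $\cF$ be symmetrically $\Delta$-normed spaces over two semifinite
von Neumann algebras. Huang, Sukochev and Zanin proved that a normal operator from
$\cE$ into $\cF$ which preserves order and disjointness is a weighted Jordan
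$*$-homomorphism, and used this to describe order-preserving isometries into and
onto spaces with strictly log-monotone $\Delta$-norm. We give short proofs of these
results in their full generality. The Jordan $*$-homomorphism is defined on the whole
algebra by one formula, and the weight is recovered from a decreasing net of
resolvents. A single determinant computation yields both the required logarithmic
submajorisation and its case of equality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\cM_1,\tau_1)$ and $(\cM_2,\tau_2)$ be von Neumann algebras with faithful
normal semifinite traces, and let $\cE\subset S(\cM_1,\tau_1)$ and
$\cF\subset S(\cM_2,\tau_2)$ be symmetrically $\Delta$-normed spaces of measurable
operators. All maps between such spaces are assumed to be linear. The theorems of
Kadison \cite{Kadison} on isometries of operator algebras and of Yeadon \cite{Y} on
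isometries of noncommutative $L_p$-spaces lead to the following question.

\begin{question}\label{Q}
Does an order-preserving isometry $T:\cE\to\cF$ have the form
\begin{equation}\label{form}
T(x)=BJ(x),\qquad x\in\cE\cap\cM_1,
\end{equation}
where $J:\cM_1\to\cM_2$ is a Jordan $*$-monomorphism and $B$ is a positive
self-adjoint operator affiliated with $\cM_2$?
\end{question}

For finite traces and fully symmetric Banach spaces $\cF$, positive answers were
given in \cite{CMS} (surjective $T$) and \cite{SV} (strictly $K$-monotone norm).
The main theorem of Huang, Sukochev and Zanin \cite{HSZ} treats arbitrary semifinite
traces and $\Delta$-norms. It has two parts. The first is a noncommutative form of a
theorem of Abramovich \cite{A}: every injective normal operator preserving order and
disjointness has the form \eqref{form} \cite[Theorem 3.6]{HSZ}. The second answers
Question \ref{Q} positively when $\cF\subset\cM_2^\Delta$ has strictly log-monotone
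$\Delta$-norm and either $\|\cdot\|_\cE$ is order continuous or $T$ is surjective
\cite[Corollaries 4.9 and 5.3]{HSZ}. We prove these three statements as Theorems
\ref{th:A}, \ref{th:into} and \ref{th:onto}, without using any result of \cite{HSZ}.
(See Remark \ref{rem:range} for a necessary correction to the description of the
range of $J$ given there.)

Related representations are due to Wolff \cite{Wolff} for $C^*$-algebras, to Le Merdy
and Zadeh \cite{LZ} for $L_p$-spaces, and to de Jager and Conradie \cite{JC} for
Banach symmetric spaces. Recently, Fang, Huang, Kudaybergenov and Xu \cite{FHKX}
showed that positive isometries into a normed bimodule with strictly monotone norm
preserve disjointness. Their theorem does not cover quasi-norms or $\Delta$-norms,
and for the representation (with finite $\tau_1$) they appeal to the proof in
\cite{HSZ}.

Our argument differs from that of \cite{HSZ} in three places.

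Firstly, in \cite{HSZ} Jordan $*$-homomorphisms are built on finite corners and glued
together, $B$ is assembled from spectral families, and \eqref{form} is checked in
several cases by comparing spectral resolutions and by splitting $J$ into a
homomorphism and an anti-homomorphism. We define $J$ on all of $\cM_1$, and then $B$, by
\[
T(e)^{1/2}J(x)T(e)^{1/2}=T(exe),\qquad (\one+B)^{-1}=\inf_e\,(\one+T(e))^{-1},
\]
where $e$ runs over the projections in $\cE$. With $R=(\one+B)^{-1}$, formula
\eqref{form} becomes $RT(x)=(\one-R)J(x)$. This identity is linear in $x$ and has
bounded coefficients, so it need only be checked on projections.

Secondly, disjointness preservation rests on the fact that $-a\le b\le a$ implies
$b\prec\prec_{\log}a$, and on the case of equality, which receives a separate and
longer treatment in \cite[Section 4]{HSZ}. We shift $a$ by $\varepsilon$ and, at the
same time, $b$ by $\varepsilon\,{\rm sgn}(b)$. The determinant computation which
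proves the inequality then settles the case of equality too.

Thirdly, in the surjective case the positivity of $T^{-1}$ is immediate from
disjointness preservation, so the induction in \cite[Lemma 5.1]{HSZ} is not needed.

Several ingredients are borrowed. The use of the supports $s(T(e))$ and of limits over
corners goes back to Yeadon \cite{Y}. Normalising $T$ by $T(e)^{1/2}$ on a corner is a
known device, see \cite{CMS} and \cite[Sections 3 and 4]{JC}. Compressing by spectral
projections of $b$, and taking the determinant of a contraction congruent to $b$, are
ideas from \cite[Lemmas 4.1, 4.2 and 4.6]{HSZ}. The final verifications that $T$ is
normal and that $J$ is surjective also follow \cite{HSZ}.

\section{Preliminaries}

This section contains only definitions and standard facts, for which we refer to
\cite{DP,DPS,FK}.

\subsection{Measurable operators and singular values}
Let $\cM$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and
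let $S(\cM,\tau)$ be the $*$-algebra of $\tau$-measurable operators. We write $s(x)$
and $r(x)$ for the support and range projections of $x$, $e^x$ for the spectral measure
of a self-adjoint $x$, and $p^\perp=\one-p$. The following hold in $S(\cM,\tau)$.

\begin{itemize}
\item[(F1)] $xy=0$ if and only if $s(x)r(y)=0$. Hence, for $x,y\ge0$, the equality
$xcy=0$ is equivalent to $s(x)\,c\,s(y)=0$. If $x\ge0$ and $pxp=0$ for a projection
$p$, then $xp=0$.
\item[(F2)] If $0\le y\le x$, then $s(y)\le s(x)$, and $y=x^{1/2}cx^{1/2}$ for some
$c\in\cM$ with $0\le c\le s(x)$.
\item[(F3)] The positive cone is closed in the measure topology. An increasing net
which is bounded above has a supremum, and $x_i\uparrow x$ implies
$h^*x_ih\uparrow h^*xh$.
\item[(F4)] A $\tau$-measurable operator has no proper closed extension affiliated
with $\cM$.
\end{itemize}

The singular value function $\mu(x)=\mu(|x|)$ is determined by
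\begin{equation}\label{mu}
\mu(t;x)>\lambda\iff t<\tau\big(e^{|x|}(\lambda,\infty)\big),\qquad t,\lambda>0.
\end{equation}
It satisfies $\mu(uxv)\le\|u\|_\infty\|v\|_\infty\mu(x)$ for $u,v\in\cM$, and
$\mu(y)\le\mu(x)$ for $0\le y\le x$.

\subsection{Bimodules and symmetric $\Delta$-norms}
An $\cM$-bimodule $\cE\subset S(\cM,\tau)$ contains $x^*$ and $|x|$ together with $x$,
so it is spanned by its positive elements. If $0\le y\le x\in\cE$, then $y\in\cE$. In
particular, suprema of increasing nets in $\cE$ may be computed in $S(\cM,\tau)$. The
set $\cP(\cE)$ of projections in $\cE$ is upwards directed, and is stable under passing
to subprojections and to equivalent projections. As in \cite{HSZ}, we assume throughout
that $\sup\cP(\cE)=\one$.

A \emph{$\Delta$-norm} is a function $\|\cdot\|\ge0$, vanishing only at $0$, such that
$\|\alpha x\|\le\|x\|$ for $|\alpha|\le1$, $\|\alpha x\|\to0$ as $\alpha\to0$, and
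$\|x+y\|\le C(\|x\|+\|y\|)$ for a constant $C$. A $\Delta$-normed subspace
$\cE\subset S(\cM,\tau)$ is \emph{symmetrically $\Delta$-normed} if $x\in\cE$ and
$\mu(y)\le\mu(x)$ imply $y\in\cE$ and $\|y\|_\cE\le\|x\|_\cE$. Such a space is a
bimodule. Its $\Delta$-norm is \emph{order continuous} if $x_i\downarrow0$ implies
$\|x_i\|_\cE\to0$.

A map $T$ on a bimodule is \emph{order-preserving} if $T(x)\ge0$ for $x\ge0$; it then
commutes with taking adjoints. Such a map is \emph{normal} if $0\le x_i\uparrow x$
implies $T(x_i)\uparrow T(x)$, and \emph{disjointness preserving} if $T(x)T(y)=0$
whenever $x,y\ge0$ and $xy=0$.

\subsection{Submajorisation and determinants}
Let $\cM^\Delta$ be the set of all $x\in S(\cM,\tau)$ such that
$\int_0^1\log_+\mu(x)<\infty$ and $\mu(t;x)\to0$ as $t\to\infty$. Integrals are taken
with respect to Lebesgue measure. For $x,y\in\cM^\Delta$, we write
$x\prec\prec_{\log}y$ if
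\[
\int_0^t\log\mu(x)\le\int_0^t\log\mu(y),\qquad t>0.
\]
A symmetric $\Delta$-norm on $\cF\subset\cM^\Delta$ is \emph{strictly log-monotone}
(SLM) if $x\prec\prec_{\log}y$ and $\mu(x)\ne\mu(y)$ imply $\|x\|_\cF<\|y\|_\cF$.

We use the multiplicativity of the Fuglede--Kadison determinant \cite{FugK}, in the
form given in \cite[Proposition 2.5]{HS}.
\begin{itemize}
\item[(F5)] If $\tau(\one)<\infty$, then $\cM^\Delta$ is an algebra, and
$\det(x):=\exp\int_0^{\tau(\one)}\log\mu(x)$ satisfies $\det(xy)=\det(x)\det(y)$ for
$x,y\in\cM^\Delta$.
\end{itemize}

\subsection{Jordan $*$-homomorphisms}
A linear map $J:\cM_1\to\cM_2$ is a \emph{Jordan $*$-homomorphism} if $J(x^*)=J(x)^*$
and $J(x^2)=J(x)^2$ for all $x$. By polarisation, it suffices to verify the second
identity for self-adjoint $x$. We speak of a Jordan $*$-monomorphism or
$*$-isomorphism when $J$ is injective or bijective, respectively. Since $J$ preserves
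powers, $J(g(x))=g(J(x))$ for self-adjoint $x$ and continuous $g$ with $g(0)=0$.

\section{The noncommutative Abramovich theorem}

No $\Delta$-norm is involved in this section. The product $BJ(x)$ below is the ordinary
product of operators, on its natural domain.

\begin{theorem}\label{th:A}
Let $\cE\subset S(\cM_1,\tau_1)$ be a bimodule and let $T:\cE\to S(\cM_2,\tau_2)$ be
order-preserving and disjointness preserving. There exist a Jordan $*$-homomorphism
$J:\cM_1\to\cM_2$ and a positive self-adjoint operator $B$ affiliated with $\cM_2$,
whose spectral projections commute with $J(\cM_1)$, such that:
\begin{itemize}
\item[(i)] $J(e)=s(T(e))$ and $T(x)=BJ(x)$ whenever $e\in\cP(\cE)$ and $x\in e\cM_1e$;
\item[(ii)] if $T$ is injective, then so is $J$;
\item[(iii)] if $T$ is normal, then $T(x)=BJ(x)$ for all $x\in\cE\cap\cM_1$, the map
$J$ is normal, and $J(\cM_1)$ is weakly closed.
\end{itemize}
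\end{theorem}

We construct $J$ and $B$ in turn. Write $\cP=\cP(\cE)$ and
\[
h_e=T(e)^{1/2},\qquad s_e=s(T(e))\quad(e\in\cP),\qquad s_\infty=\sup_{e\in\cP}s_e .
\]
For $e\le f$ in $\cP$, the summands in $T(f)=T(e)+T(f-e)$ have orthogonal supports.
Therefore $s_e\le s_f$ and, for every continuous function $g$ on $[0,\infty)$,
\begin{equation}\label{nest}
g(T(f))s_e=s_eg(T(f))=g(T(e))s_e .
\end{equation}
In particular, $h_e=h_fs_e=s_eh_f$.

\begin{lemma}\label{lem:corner}
If $e\in\cP$ and $0\le x\in\cE\cap\cM_1$, then $s_eT(x)s_e=T(exe)$.
\end{lemma}

\begin{proof}
We have $s_eT(e^\perp xe^\perp)=0$ by disjointness, and $s_eT(exe)s_e=T(exe)$ because
$0\le T(exe)\le\|x\|_\infty T(e)$. Thus, with $w=s_eT(exe^\perp+e^\perp xe)s_e$,
\[
0\le s_eT\big((te+e^\perp)x(te+e^\perp)\big)s_e=t^2T(exe)+tw,\qquad t\in\mathbb R.
\]
Dividing by $|t|$ and letting $t\to0$ from either side, we get $w=0$. Now take $t=1$.
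\end{proof}

\begin{proposition}\label{prop:J}
For every $x\in\cM_1$ there is a unique $J(x)\in s_\infty\cM_2s_\infty$ such that
\begin{equation}\label{defJ}
h_eJ(x)h_e=T(exe),\qquad e\in\cP .
\end{equation}
The map $J$ is a Jordan $*$-homomorphism, and for every projection $p\in\cM_1$,
\begin{equation}\label{Jp}
J(p)=\sup\{s_e:\ e\in\cP,\ e\le p\}.
\end{equation}
\end{proposition}

\begin{proof}
By (F1), equation \eqref{defJ} determines $s_eJ(x)s_e$. Since $s_e\uparrow s_\infty$,
uniqueness follows. For existence we may assume that $0\le x\le\one$. The set
\[
K_e=\{c\in\cM_2:\ 0\le c\le s_\infty,\ h_ech_e=T(exe)\}
\]
is non-empty by (F2). It is weakly compact, since its defining equation amounts to
prescribing $s_ecs_e$. If $e\le f$ and $c\in K_f$, then \eqref{nest} and Lemma
\ref{lem:corner} give $h_ech_e=s_eT(fxf)s_e=T(exe)$, so $K_f\subset K_e$. Hence the sets
$K_e$ have a common point $J(x)$. The map $J$ is linear by uniqueness, and it is
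positive, hence bounded and $*$-preserving.

Let $p\in\cM_1$ be a projection. The projections in $\cP$ which commute with $p$ are
cofinal in $\cP$: indeed, $e\le r(pe)+r(p^\perp e)$, and both summands are equivalent
to subprojections of $e$. If $f\in\cP$ commutes with $p$, then
\[
h_fJ(p)h_f=T(fp)\stackrel{\eqref{nest}}{=}h_fs_{fp}h_f ,
\]
so $s_fJ(p)s_f=s_{fp}$. Taking the strong limit along such $f$ proves \eqref{Jp}.

Thus $J$ maps projections to projections. It preserves their orthogonality, because two
projections whose sum is a projection are orthogonal. Hence $J(x^2)=J(x)^2$ for
self-adjoint $x$ with finite spectrum and, by norm continuity, for all self-adjoint $x$.
\end{proof}

\begin{proposition}\label{prop:R}
There is an injective operator $R\in\cM_2$ with $0\le R\le\one$ which commutes with
$J(\cM_1)$ and satisfies $RT(e)=(\one-R)J(e)$ for all $e\in\cP$.
\end{proposition}

\begin{proof}
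The net $R_e=(\one+T(e))^{-1}$, $e\in\cP$, decreases to a strong limit $R$. By
\eqref{nest}, $Rs_e=s_eR=R_es_e$. It follows from \eqref{Jp} that $R$ commutes with
$J(p)$ for every projection $p$, hence with $J(\cM_1)$, and that
\[
RT(e)=R_eT(e)=(\one-R_e)s_e=(\one-R)J(e).
\]
If $R\xi=0$, then $R_es_e\xi=0$, so $s_e\xi=0$ and $R_e\xi=\xi$ for every $e$. Thus
$\xi=R\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
Take $J$ and $R$ as above and put $B=R^{-1}-\one$. This is a positive self-adjoint
operator affiliated with $\cM_2$, its domain is the range of $R$, and its spectral
projections commute with $J(\cM_1)$. By \eqref{Jp}, $J(e)=s_e$ for $e\in\cP$.

Let $0\le x\in\cE\cap\cM_1$ and $x_n=2^{-n}\sum_{k\ge1}e^x[k2^{-n},\infty)$. The sum is
finite and its terms lie in $\cP$. The sequence $x_n$ increases, and
$0\le x-x_n\le2^{-n}s(x)$. Hence $T(x_n)\uparrow T(x)$ if either $s(x)\in\cP$ or $T$ is
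normal. Assume one of these. By Proposition \ref{prop:R},
\[
RT(x_n)R=(\one-R)J(x_n)R .
\]
The left-hand side increases to $RT(x)R$, and the right-hand side converges in norm to
$(\one-R)J(x)R$. The two limits agree by (F3). Cancelling the last factor $R$ by (F1),
we obtain
\begin{equation}\label{RT}
RT(x)=(\one-R)J(x).
\end{equation}
By linearity, \eqref{RT} holds on every corner $e\cM_1e$, $e\in\cP$, and on
$\cE\cap\cM_1$ if $T$ is normal.

Suppose that $x$ satisfies \eqref{RT} and that $\xi$ is in the domain of $T(x)$. Then
$J(x)\xi=R\big(T(x)\xi+J(x)\xi\big)$. Hence $J(x)\xi$ is in the domain of $B$ and
$BJ(x)\xi=T(x)\xi$. Since $J(x)$ is bounded, $BJ(x)$ is a closed operator affiliated
with $\cM_2$, and (F4) gives $T(x)=BJ(x)$. This proves (i) and the formula in (iii).

If $T$ is injective and $J(x)=0$, then \eqref{defJ} gives $exe=0$ for all $e\in\cP$,
so $x=0$. This is (ii).

Finally, let $T$ be normal. If $0\le x_i\uparrow x$ in $\cM_1$, then by (F3)
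\[
h_e\big(\sup_iJ(x_i)\big)h_e=\sup_iT(ex_ie)=T(exe),\qquad e\in\cP,
\]
and uniqueness in \eqref{defJ} gives $\sup_iJ(x_i)=J(x)$. So $J$ is normal, and it maps
closed balls onto weakly compact sets. That the range is weakly closed now follows as
in Kaplansky's density theorem. A self-adjoint $y$ in the weak closure of $J(\cM_1)$
is, by convexity, the strong limit of a net $J(x_i)$ with $x_i=x_i^*$. Let $g$ be the
identity function on $\mathbb R$ truncated at $\pm\|y\|_\infty$. Bounded continuous
functions are strongly continuous on self-adjoint operators
\cite[Theorem 4.3.2]{Murphy}, so $J(g(x_i))=g(J(x_i))\to y$ strongly. As the net
$g(x_i)$ is bounded, $y\in J(\cM_1)$.
\end{proof}

\begin{remark}\label{rem:range}
In \cite{HSZ}, the range of $J$ is called a weakly closed $*$-subalgebra of $\cM_2$.
This has to be read as \emph{Jordan} $*$-subalgebra. Indeed, $T(x)=\frac12(x\oplus x^t)$
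is an order-preserving and disjointness preserving isometry from $M_2(\mathbb C)$ into
$M_4(\mathbb C)$ for the trace norms. Evaluating \eqref{form} at $\one$ forces
$B=\frac12\one$, so $J(x)=x\oplus x^t$. For the matrix units $e_{ij}$, the product
$J(e_{11})J(e_{12})=e_{12}\oplus0$ is not in the range of $J$.
\end{remark}

The noncommutative Huijsmans--Wickstead theorem of \cite[Section 3]{HSZ} has a direct
proof, which does not require normality.

\begin{proposition}\label{prop:inv}
Let $T$ be as in Theorem \ref{th:A} and injective. If $T(x),T(y)\ge0$ and $T(x)T(y)=0$,
then $x,y\ge0$ and $xy=0$. In particular, $T(x)\ge0$ implies $x\ge0$.
\end{proposition}

\begin{proof}
By injectivity, $z=x-y$ is self-adjoint. Let $z_+,z_-\ge0$ be its positive and negative
parts. Both $T(x)-T(y)$ and $T(z_+)-T(z_-)$ express $T(z)$ as a difference of disjoint
positive operators. Such a decomposition is unique, so $x=z_+$ and $y=z_-$.
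\end{proof}

\section{Isometries into spaces with SLM $\Delta$-norm}

The next proposition takes the place of the six statements 4.1--4.6 of \cite{HSZ}.

\begin{proposition}\label{prop:key}
Let $a,b\in\cM^\Delta$ be self-adjoint with $-a\le b\le a$. Then $b\prec\prec_{\log}a$.
If, moreover, $\mu(a)=\mu(b)$, then $a=|b|$.
\end{proposition}

\begin{proof}
Fix $\lambda,\varepsilon>0$ and put
\[
p=e^b(\lambda,\infty),\quad q=e^b(-\infty,-\lambda),\quad
e=p+q=e^{|b|}(\lambda,\infty),\quad d=\tau(e)<\infty .
\]
We work in the reduced algebra $e\cM e$ (all assertions about it are trivial if $e=0$).
Consider the positive operators
\[
u=\tfrac12e(a+b)e+\varepsilon p,\qquad v=\tfrac12e(a-b)e+\varepsilon q .
\]
Their sum $h=eae+\varepsilon e$ has a bounded inverse, and
$c=h^{-1/2}(u-v)h^{-1/2}$ is a self-adjoint contraction. Since
$u-v=be+\varepsilon(p-q)$, we have $|u-v|=|b|e+\varepsilon e$. Thus, on $(0,d)$,
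\[
\mu(u-v)=\varepsilon+\mu(b),\qquad \mu(h)\le\varepsilon+\mu(a),\qquad\mu(c)\le1 .
\]
By (F5), $\det(u-v)=\det(h)\det(c)$, whence
\begin{equation}\label{key}
\int_0^d\log(\varepsilon+\mu(b))\le\int_0^d\log(\varepsilon+\mu(a))+\int_0^d\log\mu(c).
\end{equation}
The first two integrals are finite. Both assertions will follow from \eqref{key}.

\emph{The inequality.} Discarding the last term and letting $\varepsilon\downarrow0$, we
get $\int_0^d\log\mu(b)\le\int_0^d\log\mu(a)$. Given $t>0$, apply this with
$\lambda>\mu(t;a)$. Since $\mu(b)>\lambda$ exactly on $(0,d)$,
\[
\int_0^t\log\frac{\mu(b)}\lambda\le\int_0^d\log\frac{\mu(b)}\lambda
\le\int_0^d\log\frac{\mu(a)}\lambda\le\int_0^t\log_+\frac{\mu(a)}\lambda .
\]
That is, $\int_0^t\log\mu(b)\le\int_0^t\log\max\{\mu(a),\lambda\}$. Letting
$\lambda\downarrow\mu(t;a)$ gives $b\prec\prec_{\log}a$.

\emph{The case of equality.} If $\mu(a)=\mu(b)$, then \eqref{key} forces $\mu(c)=1$ on
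$(0,d)$, so $c^2=e$. Since $2u=h^{1/2}(e+c)h^{1/2}$ and $2v=h^{1/2}(e-c)h^{1/2}$, we get
\[
4uh^{-1}v=h^{1/2}(e-c^2)h^{1/2}=0 .
\]
Now $s(u)\ge p$ and $s(v)\ge q$, so (F1) yields
\[
ph^{-1}q=0,\qquad ph^{-1}v=0,\qquad uh^{-1}q=0 .
\]
The first equality says that $h^{-1}$ commutes with $p$ and $q$. The other two then give
$pv=0$ and $uq=0$. Hence $p(a-b)p=0=q(a+b)q$. As $a\pm b\ge0$, this means that $ap=bp$
and $aq=-bq$, that is, $ae=|b|e$.

Taking adjoints, we see that $e$ commutes with $a$, and so
$e^a(\lambda,\infty)\ge e^{ae}(\lambda,\infty)=e$. By \eqref{mu}, $e^a(\lambda,\infty)$
and $e$ have the same finite trace $d$. Therefore
$e^a(\lambda,\infty)=e^{|b|}(\lambda,\infty)$ for every $\lambda>0$, and $a=|b|$.
\end{proof}

\begin{theorem}\label{th:into}
Let $\cE\subset S(\cM_1,\tau_1)$ and $\cF\subset\cM_2^\Delta$ be symmetrically
$\Delta$-normed spaces, with $\|\cdot\|_\cF$ strictly log-monotone. Every
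order-preserving isometry $T:\cE\to\cF$ is disjointness preserving. If $\|\cdot\|_\cE$
is order continuous, then
\[
T(x)=BJ(x),\qquad x\in\cE\cap\cM_1,
\]
where $B$ is a positive self-adjoint operator affiliated with $\cM_2$ and $J$ is a
normal Jordan $*$-isomorphism of $\cM_1$ onto a weakly closed Jordan $*$-subalgebra
of $\cM_2$.
\end{theorem}

\begin{proof}
Let $0\le x,y\in\cE$ with $xy=0$, and put $a=T(x+y)$ and $b=T(x-y)$. Then
$-a\le b\le a$, and $\|a\|_\cF=\|b\|_\cF$ because $|x-y|=x+y$. The first part of
Proposition \ref{prop:key} and the SLM property give $\mu(a)=\mu(b)$, and the second
part gives $a=|b|$. Hence $4T(x)T(y)=(|b|+b)(|b|-b)=0$.

Suppose that $\|\cdot\|_\cE$ is order continuous. If $0\le x_i\uparrow x$ in $\cE$ and
$z=\sup_iT(x_i)$, then $0\le T(x)-z\le T(x-x_i)$, so
$\|T(x)-z\|_\cF\le\|x-x_i\|_\cE\to0$. Thus $T$ is normal. It is also injective, and
Theorem \ref{th:A} applies.
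\end{proof}

Without order continuity, parts (i) and (ii) of Theorem \ref{th:A} still apply to $T$.
So a Jordan $*$-monomorphism $\cM_1\to\cM_2$ exists for an arbitrary symmetrically
$\Delta$-normed domain $\cE$.

\section{Isometries onto spaces with SLM $\Delta$-norm}

For surjective isometries, the full representation holds with no further condition
on $\cE$.

\begin{theorem}\label{th:onto}
Let $\cE\subset S(\cM_1,\tau_1)$ and $\cF\subset\cM_2^\Delta$ be symmetrically
$\Delta$-normed spaces, with $\|\cdot\|_\cF$ strictly log-monotone, and let $T$ be an
order-preserving isometry of $\cE$ onto $\cF$. Then $T(x)=BJ(x)$ for all
$x\in\cE\cap\cM_1$, where $J$ is a Jordan $*$-isomorphism of $\cM_1$ onto $\cM_2$ and
$B$ is a positive self-adjoint operator affiliated with the centre of $\cM_2$.
\end{theorem}

\begin{proof}
By Theorem \ref{th:into}, $T$ preserves disjointness, and by Proposition
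\ref{prop:inv} it is an order isomorphism. It therefore preserves suprema, and so is
normal. Theorem \ref{th:A} provides $B$ and an injective $J$ with weakly closed range.

Let $f\in\cP(\cF)$. Write $f=T(x)$ with $x\ge0$, and put $e_n=e^x(\frac1n,n)\in\cP(\cE)$.
Since $\frac1ne_n\le xe_n\le ne_n$, the support of $T(xe_n)$ is $s(T(e_n))=J(e_n)$.
As $0\le T(xe_n)\le f$, it follows that
\[
T(xe_n)\le J(e_n)\le f .
\]
But $T(xe_n)\uparrow f$, so $J(e_n)\uparrow f$ and $f\in J(\cM_1)$. The span of
$\cP(\cF)$ is weakly dense in $\cM_2$, because its norm closure contains $f\cM_2f$ for
each $f\in\cP(\cF)$ and these $f$ increase to $\one$. Hence $J(\cM_1)=\cM_2$. The
spectral projections of $B$ commute with $J(\cM_1)$, so they are central.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} Yu. Abramovich, \emph{Multiplicative representation of disjointness
preserving operators}, Indag. Math. 45 (1983), 265--279.

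\bibitem{CMS} V. Chilin, A. Medzhitov, F. Sukochev, \emph{Isometries of
non-commutative Lorentz spaces}, Math. Z. 200 (1989), 527--545.

\bibitem{JC} P. de Jager, J. Conradie, \emph{Isometries between non-commutative
symmetric spaces associated with semi-finite von Neumann algebras}, arXiv:1907.06452.

\bibitem{DP} P. Dodds, B. de Pagter, \emph{Normed K\"othe spaces: a non-commutative
viewpoint}, Indag. Math. 25 (2014), 206--249.

\bibitem{DPS} P. Dodds, B. de Pagter, F. Sukochev, \emph{Noncommutative integration
and operator theory}, Birkh\"auser, 2023.

\bibitem{FK} T. Fack, H. Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable
operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{FHKX} K. Fang, J. Huang, K. Kudaybergenov, R. Xu,
\emph{Disjointness-preserving mappings on Calkin operator spaces and positive
isometries}, arXiv:2607.26563.

\bibitem{FugK} B. Fuglede, R. Kadison, \emph{Determinant theory in finite factors},
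Ann. of Math. 55 (1952), 520--530.

\bibitem{HS} U. Haagerup, H. Schultz, \emph{Brown measures of unbounded operators
affiliated with a finite von Neumann algebra}, Math. Scand. 100 (2007), 209--263.

\bibitem{HSZ} J. Huang, F. Sukochev, D. Zanin, \emph{Logarithmic submajorisation and
order-preserving linear isometries}, J. Funct. Anal. 278 (2020), 108352. Statement
numbers refer to arXiv:1808.10557.

\bibitem{Kadison} R. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. 54
(1951), 325--338.

\bibitem{LZ} C. Le Merdy, S. Zadeh, \emph{$\ell^1$-contractive maps on noncommutative
$L^p$-spaces}, arXiv:1907.03995.

\bibitem{Murphy} G. Murphy, \emph{$C^*$-algebras and operator theory}, Academic Press,
1990.

\bibitem{SV} F. Sukochev, A. Veksler, \emph{Positive linear isometries in symmetric
operator spaces}, Integral Equations Operator Theory 90 (2018), no.~5.

\bibitem{Wolff} M. Wolff, \emph{Disjointness preserving operators on $C^*$-algebras},
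Arch. Math. 62 (1994), 248--253.

\bibitem{Y} F. Yeadon, \emph{Isometries of non-commutative $L^p$-spaces}, Math. Proc.
Cambridge Philos. Soc. 90 (1981), 41--50.

\end{thebibliography}

\end{document}
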